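# Approximate Distance Oracles for Directed Transmission Graphs: Between $n^{5/4}$ and $n^{4/3}$

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $P$ be a set of $n$ points in the plane, each with a radius $r_p>0$. The *transmission graph* $G$ of $P$ has an edge of length $|pq|$ from $p$ to $q$ whenever $|pq|\le r_p$. We ask how much space is needed to answer $(1+\varepsilon)$-approximate distance queries in $G$ quickly.

For every fixed $\eta>0$ and arbitrary radii, we give an oracle with $n^{4/3+\eta}$ space and $n^{\eta}$ query time, up to factors polynomial in $1/\varepsilon$ and the logarithm of the spread of $P$. The best previous exponents were $5/3$ for the space and $1/3$ for the query time.

We also show that near-linear space, which suffices for planar digraphs and unit-disk graphs, is unlikely to suffice here. An oracle with stretch below $3/2$ and $O(n^{5/4-\xi})$ space would solve set disjointness in truly subquadratic space with essentially the same query time. This holds already for integer points with radii $1$ and $4$.

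## 1 Introduction

Transmission graphs describe wireless networks whose stations have different ranges, so that a link may work in one direction only. They can have quadratically many edges. Kaplan, Mulzer, Roditty, and Seiferth [12] showed how to compute a $(1+\varepsilon)$-spanner with $O(n)$ edges in near-linear time. A spanner stores all distances approximately, but reading one of them off still takes a graph search. A *distance oracle* avoids the search. It has *stretch* $1+\varepsilon$ if, given $s$ and $t$, it returns a value between $d_G(s,t)$ and $(1+\varepsilon)d_G(s,t)$.

For planar digraphs, Thorup [16] achieves this stretch with near-linear space and very fast queries. Gao and Zhang [10] do the same for unit-disk graphs. Much less is known for transmission graphs, even for reachability. Kaplan et al. [13] gave a reachability oracle of linear size when the radii differ by a factor below $\sqrt3$. For arbitrary radii, An and Oh [4] obtained $O(n^{5/3})$ space and $O(n^{2/3})$ query time, and de Berg [5] obtained $O(n^{3/2})$ and $O(\sqrt n)$.

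The closest work is by An, Kadria, Mulzer, and Roditty [3]. They answer reachability queries in constant time with $O(n^{3/2+\eta})$ space. They also give the first subquadratic oracle with sublinear query time for Euclidean edge lengths. For polynomial spread, it has stretch $1+\varepsilon$, space $O(n^{5/3}\log n)$, and query time $O(n^{1/3}\log\log n)$. Their work builds on the fact that when two paths cross, the start of one reaches the end of the other. In a planar digraph both switches are possible. Here only one is guaranteed.

**Our Contribution and the Organization of the Paper.** In Section 3, we reduce the space to $n^{4/3+\eta}$ and the query time to $n^\eta$. For polynomial spread, this is also less space than the oracles above use for reachability with arbitrary radii.

We first replace $G$ by a sparse drawing with one-way crossings. At each distance scale, about $\sqrt n$ *hubs* hit all relevant shortest paths, so the distances between hubs can be tabulated. The difficulty is to find the best pair of hubs without trying them all. On the source side, we express the useful hubs as a union of a few stored sets. On the target side, we search such a set by planar point location.

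In Section 4, we prove a conditional lower bound of $n^{5/4-o(1)}$ on the space. It rules out an analogue of Thorup's oracle under the set disjointness conjecture [11, 14]. The construction uses one-way crossings to evaluate a three-parameter family of parabolas in almost optimal area. We do not close the gap between the two exponents.

We use several known ideas: grouping nearby sites into cliques [3, 4, 13], hitting long paths by sampling [17], line separators [2] and $r$-divisions [9], $ABAB$-free set systems [1], random sampling for point location [7], and heavy paths [15]. Answering distance queries by recursive point location comes from exact oracles for planar graphs [6].

## 2 Preliminaries and Notation

The points of $P$ are *sites*, and $D(p)$ is the closed disk of radius $r_p$ around $p$. We scale $P$ so that the closest pair has distance $1$. The diameter is then the *spread* $\Phi$. We assume $\Phi\ge2$, and by packing $\log n=O(\log\Phi)$. Without changing $G$, we may take all radii in $[1/2,\Phi]$. We may also assume general position: enlarge the radii slightly and move the sites by much less.

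We use the real RAM with the floor function. Fix a small $\eta>0$ and let $0<\varepsilon\le1$. The notation $\tilde O$ hides factors $(\varepsilon^{-1}\log\Phi)^{O(1)}$. Hidden constants may depend on $\eta$, except that the constant in an exponent $O(\eta)$ is absolute.

A *network* is a set of directed segments, in general position apart from shared endpoints. At each crossing, one segment is *upper* and the other is *lower*. We regard a network as a digraph. Its vertices are the endpoints and two vertices for each crossing, one on each segment. Its edges are the pieces of the segments, with their Euclidean lengths, and a *switch* of length zero from the upper to the lower vertex of each crossing.

We write $d$ for distance in a network and $d_R$ for distance in its part inside a closed rectangle $R$. Ties are broken consistently, so that shortest paths are unique. The following is immediate.

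**Observation 2.1.** *If two paths of a network share a point of the plane, then the start of one reaches the end of the other, using only their edges and at most one further switch.*

## 3 Distance Oracles for Directed Transmission Graphs

**Theorem 3.1.** *For every fixed $\eta>0$, the transmission graph of $n$ sites with arbitrary radii has a distance oracle with stretch $1+\varepsilon$, space $\tilde O(n^{4/3+\eta})$, and query time $\tilde O(n^\eta)$.*

The preprocessing is randomized. Each random choice can be checked and repeated, so it takes expected polynomial time and all answers are correct.

### 3.1 From Transmission Graphs to Networks

**Lemma 3.2.** *Consider $n$ sites of $P$ with radii below $\delta$, lying in a square of side $x\ge\delta$. They can be partitioned into cliques $C$, called clusters, with numbers $r_C$ such that $r_C\le r_p\le2r_C$ for $p\in C$ and $\sum_C r_C=\tilde O(x\sqrt n)$. There is a network with a vertex $v_C$ for each cluster and the following properties.*

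1. *It has $\tilde O(n)$ segments and diameter $O(\Phi)$. Each segment has a* size*, which is at least its length and at least $1$. For every $y$, a square of side $y$ meets $\tilde O(1)$ segments of size at least $y$.*
2. *If $pq$ is an edge of $G$ with $p\in C$ and $q\in C'$, then $d(v_C,v_{C'})=O(r_p+r_q)$.*
3. *For all $p\in C$ and $q\in C'$, we have $d_G(p,q)=\tilde O(\delta+d(v_C,v_{C'}))$.*

*Proof.* Let $\kappa=1/(1000\log_2(2\Phi))$, and let $\gamma$ be a sufficiently small constant times $\kappa$. Round each radius down to a number $r=(1+\gamma)^i/2$. Group the sites of rounded radius $r$ by the quadtree cells whose side is the largest power of two at most $\gamma r$. These groups are the clusters. We write $r_C$ for the rounded radius of $C$, $s_C$ for the side of its cell, and $v_C$ for the center of that cell.

There are $\tilde O(1)$ rounded radii. Each has at most $\min\{n,\tilde O(x^2/r^2)\}$ clusters, which gives the bound on $\sum r_C$.

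*Construction.* Let $s_0$ be the largest power of two at most $\gamma/4$. For each site $q$ covered by a disk of $C$, draw an *out-curve* from $v_C$ to $q$. It has one intermediate vertex for each quadtree cell $\sigma\ni q$ of side $s_C/2,s_C/4,\dots,s_0$. If $\sigma$ has center $z_\sigma$ and side $\tau s_C$, this vertex is $z_\sigma+\tau(v_C-z_\sigma)$.

For each $q\in C$, also draw an *in-curve* from $q$ to $v_C$ through the centers of these cells, in the opposite order. The out-curves of $C$ form a tree, and so do its in-curves. We say that $C$ *owns* their segments. Vertices that are not sites are perturbed into general position.

Extend $\tau$ linearly along each segment of an out-curve, with $\tau=1$ at $v_C$ and $\tau=0$ at $q$. For any $p\in C$ with $q\in D(p)$, the point $m(\tau)$ of the curve satisfies
$$m(\tau)=q+\tau(p-q)+O(\gamma\tau r_C),\qquad m'(\tau)=p-q+O(\gamma r_C).\tag{1}$$
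Define the *height* $\phi$ to be $\tau r_C^{1+\kappa}$ on out-curves and $r_C^{1+\kappa}$ on in-curves. At a crossing, the higher segment is upper.

*Properties 1 and 2.* Property 2 follows by taking the out-curve to $q$ and then its in-curve. Each pair $(C,\sigma)$ accounts for $O(1)$ segments, all within distance $O(\mathrm{side}(\sigma)/\gamma)$ of $\sigma$. Give them size $\Theta(\mathrm{side}(\sigma)/\gamma)$. A cluster that uses $\sigma$ lies within distance $O(r_C)$ of $z_\sigma$, so each cell is used by $\tilde O(1)$ clusters. There are $O(\log\Phi)$ side lengths and $O(n\log\Phi)$ nonempty cells. Property 1 follows.

*Property 3.* Follow a network path of length $\ell$ from $v_C$ to $v_{C'}$, maintaining a *current cluster* $A$, initially $C$. Whenever the path enters a segment whose owner receives an edge of $G$ from $A$, make that owner current. Put $\beta=(1-c\gamma)r_A^{-\kappa}$ for a large constant $c$. We claim that on a segment not owned by $A$, the position $m$ satisfies
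$$f:=r_p-|pm|\ \ge\ \beta\phi\tag{2}$$
for a site $p\in A$ that is chosen when the path leaves the segments of $A$.

When the path leaves them by a switch, (2) holds by (1) for an out-curve, and for any $p\in A$ for an in-curve. Further switches only lower $\phi$.

Now consider a segment whose owner has radius $r'$ and receives no edge from $A$. Let $\omega=\beta r'^{\kappa}$, which lies in $[0.99,1.01]$. The segment is not on an in-curve, since (2) would then place the whole owner in $D(p)$. So it lies on an out-curve, with sites $p',q'$ as in (1), and $\beta\phi=\omega\tau r'$. As $\tau$ decreases, $\beta\phi$ falls at rate $\omega r'$, and $m$ moves at speed at most $(1+O(\gamma))r'$.

If $r'\ge1.1r_A$, then $\omega\ge(1-c\gamma)(1+\kappa/20)$. Hence $f$ falls more slowly than $\beta\phi$.

Let $r'<1.1r_A$, and suppose that $f$ falls faster than $\beta\phi$ at a moment when $\beta\phi\le f\le1.01\beta\phi$. Let $e$ and $e'$ be the unit vectors in the directions $m-p$ and $q'-p'$. Comparing the rates shows that their angle is at most $10^\circ$. Put $a=|pm|=r_p-f$ and $b=(1-\tau)|p'q'|$. Since $f\le1.03\tau r'$, we have
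$$b\le(1+\gamma)r'-\tau r'\le a+0.14r_p.$$
By (1) and convexity in $b$,
$$|pp'|\le|ae-be'|+O(\gamma f)\le\max\{a,\ 0.18a+0.14r_p\}+O(\gamma f)\le r_p.$$
This is an edge from $A$ to the owner, a contradiction. Thus (2) is preserved along the segment.

In particular, each site reached by the path is covered by a disk of the current cluster, and its own cluster then becomes current. So every in-curve on the path is owned by the current cluster. This proves the claim and shows that $C'$ is current at the end.

The clusters that were current form a walk from $C$ to $C'$. After removing repetitions, we get a path in $G$ whose length is at most a constant times the sum of their radii. All of them own segments of the network path. For each rounded radius $r\le\delta$ there are $\tilde O(1+\ell/r)$ such owners, so the sum is $\tilde O(\delta+\ell)$. ∎

### 3.2 Subdividing the Network

Let $\rho(R)$ be the number of segments that meet a rectangle $R$, and let $\lambda=\tilde O(1)$ be sufficiently large. Starting from a bounding square, we cut every rectangle with $\rho(R)>\lambda$ into two. The cut is perpendicular to the longer side and lies in its middle third.

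Suppose that this side has length $x$. By Lemma 3.2(1), $R$ meets $\tilde O(4^j)$ segments of size at least $2^{-j}x$. The total length inside $R$ is therefore $\tilde O(x\sqrt{\rho(R)})$. So we can choose a generic cut that crosses $\tilde O(\sqrt{\rho(R)})$ segments. We subdivide these segments at the cut and call the new vertices *gates*.

The resulting binary tree has depth $O(\log\Phi)$. A cut increases the sum of the values $\rho$ by a factor of at most $1+\tilde O(1)/\sqrt\lambda$. For large $\lambda$, the descendants of $R$ at any one depth thus have total $\rho$ at most $2\rho(R)$.

Each segment crosses $\tilde O(1)$ segments of at least its size, so $R$ contains $\tilde O(\rho(R))$ vertices. Let $N=\tilde O(n)$ be a sufficiently large upper bound on the total number of vertices and segments, chosen independently of $\delta$.

**Lemma 3.3.** *Let $\rho_i=\lambda N^{1-i/3}$. The tree contains four nested partitions into* cells *of levels $0,1,2,3$, where level $0$ is the root and level $3$ consists of the leaves. A cell of level $i$ meets at most $\rho_i$ segments and has $\tilde O(\sqrt{\rho_i})$ gates on its boundary. For $i<3$, it contains $\tilde O(N^{1/3})$ cells of the next level, called its* subcells.

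*Proof.* For $i=1,2$, take inside each cell of level $i-1$ the maximal rectangles with $\rho\le\rho_i$ and at most $\lambda\sqrt{\rho_i}$ boundary gates. Leaves satisfy both conditions.

Inside one such cell, $\tilde O(N^{1/3})$ rectangles violate the first condition. Their cuts and the boundary of the cell carry $\tilde O(\rho_{i-1}/\sqrt{\rho_i})$ gates, which we call *old*. Each side of a rectangle lies on a single cut or on the bounding square. Hence, for large $\lambda$, a rectangle has at most $\frac12\lambda\sqrt{\rho_i}$ boundary gates that are not old. A rectangle that violates the second condition therefore has at least that many old ones. A gate borders at most two rectangles of each depth, so there are $\tilde O(N^{1/3})$ such rectangles.

Finally, a cell of level $2$ contains $\tilde O(\rho_2)=\tilde O(N^{1/3})$ leaves. ∎

### 3.3 From Distances to Hubs

The next proposition is the core of the oracle. The unit of length in it is arbitrary.

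**Proposition 3.4.** *There is a number $K=N^{O(\eta)}$, depending only on $N$ and $\eta$, with the following property. Let $X$ be a set of $k$ cluster vertices, called hubs, and let $M\subseteq X\times X$. There is a data structure of size $\tilde O(N^{O(\eta)}(k^{4/3}N^{2/3}+N^{4/3}))$ that tests two cluster vertices $s,t$ in $\tilde O(N^{O(\eta)})$ time.*

- *It accepts if some $(x,y)\in M$ has $d(s,x)\le1$ and $d(y,t)\le1$.*
- *It accepts only if some $(x,y)\in M$ has $d(s,x)\le K$ and $d(y,t)\le K$.*

*Proof of Theorem 3.1.* For each power $D$ of $1+\varepsilon$ between $1$ and $2n\Phi$, we build a test that accepts if $D/2\le d_G(s,t)\le D$, and only if $d_G(s,t)\le(1+\varepsilon)D$. A query with $s\ne t$ returns $(1+\varepsilon)D$ for the smallest accepted $D$, or $\infty$ if there is none. The stretch is $(1+\varepsilon)^2$.

Fix $D$. Around each nonempty square of a grid of side $D$, take the concentric square of side $3D$. Each site lies in at most nine of these squares. A path of length at most $D$ from $s$ stays in the one that belongs to $s$. We treat each square separately and now let $n$ be its number of sites. Put $\delta=\varepsilon D/(\lambda'K)$ with $\lambda'=\tilde O(1)$ sufficiently large.

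Call a site *large* if its radius is at least $\delta$. In each square of a grid of diameter $\delta$, choose one large site $z$, if there is one. Store its distances in $G$ to and from all $n$ sites. There are $\tilde O(K^2)$ chosen sites, and we accept if one of them satisfies $d_G(s,z)+d_G(z,t)\le D+2\delta$. This handles all paths through a large site.

Apply Lemma 3.2 to the remaining sites. Make each $v_C$ a hub with probability $\min\{1,c\,r_C\log N/\delta\}$, for a large constant $c$. With constant probability, $k=\tilde O(K\sqrt n)$.

For each pair with $D/2\le d_G(s,t)\le D$, fix a shortest path with the fewest edges, and suppose that it has no large site. It meets each clique at most twice, and its radii sum to at least $D/2\ge\delta$. With high probability, for all these paths, the shortest prefix and the shortest suffix with radius sum at least $\delta$ each meet a hub cluster. Both have radius sum below $2\delta$. By Lemma 3.2(2), the first hub on the path is at network distance $O(\delta)$ from the cluster of $s$. Likewise, the last hub is at distance $O(\delta)$ to the cluster of $t$. Take this bound as the unit of length.

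Let $M$ contain $(v_C,v_{C'})$ if both are hubs and $d_G(p,q)\le D$ for some $p\in C$, $q\in C'$. Proposition 3.4 accepts the clusters of every pair just considered. Whenever it accepts, Lemma 3.2(3) gives
$$d_G(s,t)\le D+\tilde O(K\delta)\le(1+\varepsilon)D.$$
The space for one square is $\tilde O(n^{4/3+O(\eta)})$. Sum over the squares and the $\tilde O(1)$ values of $D$, and rescale $\eta$ and $\varepsilon$. ∎

### 3.4 The Source Side

Let $B=\lceil N^\eta\rceil$ and $u=\lceil N^{\eta^2}\rceil$. Fix a cut and one of the two rectangles $R$ that it creates. A *source* is a cluster vertex in $R$. Consider an interval of gates on the cut, divided into $u$ consecutive *blocks*. A *column* is a subset of one block. Its distance from a source is the smallest $d_R$-distance to one of its gates.

We use the following fact.

> **(∗)** If two sources each have paths in $R$ into the same three blocks, then a path of one meets a path of the other.

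Indeed, either two endpoints coincide, or four of the six endpoints alternate along the boundary of $R$.

The next lemma says that, apart from a few blocks, a source has only three degrees of freedom.

**Lemma 3.5.** *There is a number $K_0=N^{O(\eta)}$ with the following property. Let a set of sources and three multisets of columns be given. We can partition the sources into $u^{O(1)}B^3$ classes, give each source at most six* exceptional *blocks, and label the columns* in*,* out*, or* open *for each class, so that:*

1. *for each class, at most a $1/B$ fraction of each multiset is open;*
2. *outside the exceptional blocks of a source, the in-columns of its class are at distance at most $2K_0$ from it, and the out-columns are at distance greater than $1$.*

*Proof.* Put $B'=u^7B$, $n_1=cu^2B'^3$, $n_2=cn_1B'$, and $K_0=6B'n_2$, for a large constant $c$. A column is *near* a source if its distance is at most $2$, and *far* if its distance exceeds $K_0$. It is a *conflict* for $(s,s')$ if it is near $s$ and far from $s'$.

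Sample $B'$ columns from each nonempty multiset. By a union bound, we may assume the following for all $s,s'$ and all pairs of blocks. If no sampled column outside the two blocks is a conflict, then the conflicts outside them form an $O(\log N/B')$ fraction of each multiset.

A *template* consists of two blocks and a set $Z$ of sampled columns. A source *fits* it if, outside the two blocks, all near sampled columns lie in $Z$ and no column of $Z$ is far.

*Any $n_2$ sources can be fitted with $n_1$ templates.* Choose a path of length at most $2$ from each of them to each near sampled column. Let $F$ be the union of these paths and of all switches between their vertices. The total length of $F$ is at most $K_0$. Thus the sampled columns that a source reaches in $F$ include all near ones and no far one.

Compare the sets of gates that two sources reach in $F$. By Observation 2.1, their two differences cannot alternate as $ABAB$ along the cut. Hence the two sets are nested within all but two blocks.

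Let $w_i(s)$ be the number of sampled columns in block $i$ that $s$ reaches in $F$. Two sources with the same vector $w$ reach the same sampled columns outside two blocks. It therefore suffices to show that there are $O(B'^3)$ vectors.

Encode $w(s)$ as the set $\{(i,j):1\le j\le w_i(s)\}$, in a lexicographically ordered ground set of size at most $3B'$. If $w_i(s)>w_i(s')$, then block $i$ has a gate that is reached by $s$ and not by $s'$. So the differences of two encodings cannot alternate as $ABAB$ either. The encodings thus have VC dimension at most three, and the Sauer–Shelah lemma gives the bound.

*Forming a class.* Draw $n_2$ random sources. Some template is fitted by a $1/n_1$ fraction of them. There are at most $u^22^{3B'}$ templates in total. By Chernoff's bound and a union bound, with constant probability this template is fitted by at least a $1/(2n_1)$ fraction of all sources. Let $S'$ be the set of sources that fit it. Make its two blocks exceptional for all of $S'$, and label their columns out.

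Let $\theta=1/(8u^3)$. Label each remaining column as follows:

- *out*, if it is near fewer than $\theta|S'|$ sources of $S'$;
- otherwise *in*, if it is far from fewer than $\theta|S'|$ of them;
- otherwise *open*.

An open column is a conflict for at least a $\theta^2$ fraction of the ordered pairs from $S'$. The open fraction of each multiset is thus $O(\theta^{-2}\log N/B')\le1/B$.

Fix three blocks. Let $S''$ consist of the sources of $S'$ that have, in each of the three, an out-column at distance at most $1$. Choose three such columns for each member. For any two members, (∗) and Observation 2.1 show that a chosen column of one is near the other. Therefore
$$\binom{|S''|}{2}\le3\theta|S'|\,|S''|.$$
If $S''$ is nonempty, then $\theta|S'|>1$. Hence $|S''|\le7\theta|S'|$.

The same bound holds for the sources that have, in each of the three blocks, an in-column at distance greater than $2K_0$. For any two of them, a chosen column of one is far from the other. Otherwise each would reach the three columns of the other within distance $K_0$, and (∗) would let one of them reach one of its own within distance $2K_0$.

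There are at most $u^3/6$ triples of blocks. So at least half of $S'$ has at most two offending blocks of each kind. These sources form a class, and their offending blocks become exceptional. Remove the class and repeat. After $O(n_1\log N)$ rounds, no source is left. ∎

**Lemma 3.6.** *There are subsets of $X$, of total size $\tilde O(k^{4/3}N^{2/3+O(\eta)})$, such that each cluster vertex $s$ can be assigned $\tilde O(N^{O(\eta)})$ of them whose union $Y_s$ has the following properties.*

- *If $(x,y)\in M$ and $d(s,x)\le1$, then $y\in Y_s$.*
- *If $y\in Y_s$, then some $(x,y)\in M$ has $d(s,x)\le2K_0+1$.*

*Proof.* Consider a path of length at most $1$ from $s$ to a hub $x$, and the smallest rectangle of the tree that contains it. To handle leaves, store $M(x)=\{y:(x,y)\in M\}$ for every $x$. Assign it to $s$ if $x$ is in the same leaf and $d(s,x)\le1$. These sets have total size at most $k^2\le k^{4/3}N^{2/3}$.

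Otherwise, the path meets the cut of that rectangle $R_0$. Up to its first gate on the cut, it stays in the part $R$ that contains $s$. Let $R_0$ contain $h\ge1$ hubs. For a gate $g$ on the cut, let $Y(g)$ be the union of $M(x)$ over these hubs $x$ with $d(g,x)\le1$.

We solve the following task recursively, for an interval $I$ of $b$ gates and a nonempty set $S$ of sources. The sets assigned to $s\in S$ must cover $Y(g)$ for every $g\in I$ with $d_R(s,g)\le1$. Each of their elements must lie in some $Y(g)$ with $d_R(s,g)\le2K_0$. For a single gate, we just store $Y(g)$.

*One subproblem.* Divide $I$ evenly into $u$ blocks and define three multisets of columns:

- $\mathcal C_1$ consists of the single gates;
- $\mathcal C_2$ has, for each block and each of the $h$ hubs $x$, the gates $g$ of the block with $d(g,x)\le1$;
- $\mathcal C_3$ has, for each block and each $y\in X$, the gates $g$ of the block with $y\in Y(g)$.

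Every column of $\mathcal C_3$ is a union of columns of $\mathcal C_1$, and also a union of columns of $\mathcal C_2$. Put
$$\mu=\min\{b,\ h,\ |S|^{1/3}\},\qquad J=\lceil\log_B(u\mu)\rceil+1=O(1/\eta).$$
Apply Lemma 3.5 for $J$ rounds, each time to every current class and its open columns. For each new class and each block, store the set of those $y$ whose column has just been labeled in. Assign it to the members of the class for which this block is never exceptional.

Round $j$ creates at most $(u^{O(1)}B^3)^j$ classes. Each starts with at most $uk/B^{j-1}$ columns of $\mathcal C_3$. Since $u^{O(J)}=N^{O(\eta)}$, the stored sets have total size $k\mu^2N^{O(\eta)}$.

It remains to handle the columns of $\mathcal C_3$ that are still open. If $\mu=b$ or $\mu=h$, then $\mathcal C_1$ or $\mathcal C_2$, respectively, has no open column left. For each class and block, store the open $y$ whose column contains an in-column of that multiset, and assign these sets as before. This is correct because, outside the exceptional blocks, a column at distance at most $1$ cannot be out. If $\mu=|S|^{1/3}$, give each source its own list of the open $y$ whose column is at distance at most $1$. These lists have total size at most $|S|uk/B^J\le k\mu^2$.

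Finally, recurse on each block with the sources for which it is exceptional.

*Analysis.* The recursion has depth $O(1/\eta^2)$, and a source has at most $6J$ exceptional blocks in each subproblem. So each source and each gate occurs in $O(1)$ subproblems. Moreover,
$$\mu^2\le h^{1/3}b^{2/3}|S|^{1/3}.$$
Initially, $b=\tilde O(\sqrt{\rho(R_0)})$ and $|S|=\tilde O(\rho(R_0))$. By Hölder's inequality, the values $\mu^2$ for this cut sum to $\tilde O(h^{1/3}\rho(R_0)^{2/3})$. A second application, over the rectangles of one depth, gives $\tilde O(k^{1/3}N^{2/3})$. There are $O(\log\Phi)$ depths, and a source receives $O(u)$ sets in each subproblem. ∎

### 3.5 The Target Side

Given a stored set and a target $t$, we must find a member of the set that is close to $t$. The space for this must be nearly proportional to the size of the set.

For a path $Q$, let $\chi(Q,t)$ be the parity of the winding number around $t$ of the closed curve formed by $Q$ and its *chord*, the segment between its ends. In such tests, $t$ is displaced symbolically so that it lies on no auxiliary segment. A closed curve made of $O(1)$ paths and segments has a parity that can be computed in constant time from the values $\chi$ of these paths.

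**Lemma 3.7.** *Let $T_1,\dots,T_m$ be rooted subtrees of the network whose drawings are pairwise disjoint. Each may cross itself. There is a structure of size $\tilde O(m)$, referring to $\tilde O(m)$ root paths $Q$ of these trees, that on a query $t$ asks for $\tilde O(N^{O(\eta)})$ values $\chi(Q,t)$ and lists $\tilde O(N^{O(\eta)})$ trees, within the same time bound. If $t\in T_a$ and the values for all other trees are correct, then $T_a$ is listed.*

*Proof.* Identify each tree with its drawing, which is a connected plane graph. Let $\hat T$ be the union of $T$ and its bounded faces. The sets $\hat T$ are nested or disjoint, so inclusion orders them as a forest. Decompose the forest into heavy paths, and group these by the number of light edges above them. There are $O(\log N)$ groups, and we search each one. Within a group, the sets $\hat T$ of the top members are disjoint.

*Searching one heavy path.* The cycle space of $T$ is generated by the closed curves formed by two root paths that end at the same crossing. So if $T$ encloses the next member of its heavy path, one of these curves has odd parity around that member. It then has odd parity around all later members and even parity around all earlier ones. This permits binary search. We list every tree that is tested, as well as the final one.

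*Finding the heavy path.* We need to list the top $T$ with $t\in\hat T$. If there are at most $N^\eta$ tops, list all of them. Otherwise, sample $\lceil N^\eta\rceil$ of the tops and list those.

Enclose the sample in a fixed large triangle, and triangulate it without new vertices, respecting all sampled edges. Keep a fixed spanning tree of each sampled drawing, and regard the three outer vertices as further trees. Add the three outer edges and just enough other edges of the triangulation to connect everything. Call the added edges *bridges*. There is now one bounded face. Its boundary walk alternates between bridges and *corners*, which are possibly trivial walks in one spanning tree. It has $O(N^\eta)$ corners.

A face with $j\ge4$ corners contains an edge of the triangulation between two nonconsecutive corners. Otherwise, mapping each occurrence of a vertex to its corner would map a disk continuously to a $j$-cycle with degree one on the boundary, which is impossible. Add such edges as bridges until every bounded face has three corners. This gives $O(N^\eta)$ faces.

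A face is determined by its three bridges, so only $N^{O(1)}$ faces can occur. Each sampled $\hat T$ is a subcomplex of the triangulation with all its vertices in $T$. Hence a closed face meets at most three of the sampled sets $\hat T$. By the usual union bound, we may assume that each closed face meets only an $O(N^{-\eta}\log N)$ fraction of all the sets $\hat T$. Recurse on these sets in each face. The depth is $O(1/\eta)$, and the total size grows by a factor $O(\log N)$ per level.

If $t\in\hat T$ for a sampled top, this top is already listed. Otherwise, $t$ is in the unbounded face of every sampled drawing. Replacing each corner by two root paths then leaves the parity around $t$ unchanged. So six values $\chi$ decide whether $t$ lies in a given face. We test all faces and continue in the first one that contains $t$. Finally, we search the heavy path of every listed top. ∎

The *anchors* of a cell $R$ are the hubs in $R$ and the gates on its boundary. Let $R$ have level $i$, and let $Z$ be a set of its anchors. A *finder* for $(R,Z,\ell)$ receives a cluster vertex $t\in R$ and lists some members of $Z$. If $d_R(Z,t)\le\ell$, the list must contain an anchor $a$ with $d_R(a,t)\le c_i\ell$. The constants $c_0\ge c_1\ge c_2\ge c_3=1$ are set below.

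**Lemma 3.8.** *Fix $\ell$. There are shared tables of size $\tilde O(N^{O(\eta)}(N^{4/3}+kN^{2/3}))$ with which every $(R,Z,\ell)$ has a finder of size $\tilde O(|Z|N^{O(\eta)})$ and query time $\tilde O(N^{O(\eta)})$.*

*Proof.* For each cell $R$ of level at least $1$, store $d_R(a,t)$ for all its anchors and cluster vertices. By Lemma 3.3, this takes $\tilde O(N^{4/3}+kN^{2/3})$ space. At these levels we can thus pick the closest listed anchor.

At level $3$, list all of $Z$. Now let $i<3$, and put
$$c=c_{i+1},\qquad\Lambda=c+3,\qquad c_i=\Lambda^{\lceil1/\eta\rceil+1}.$$

*Isolating an anchor.* Let $Z_j(t)=\{a\in Z:d_R(a,t)\le\Lambda^j\ell\}$. If $Z_0(t)$ is nonempty, some $j\le\lceil1/\eta\rceil$ has $|Z_{j+1}(t)|\le N^\eta|Z_j(t)|$. For $Z'\subseteq Z$, say that $(j,Z')$ *isolates* $t$ if $Z'\cap Z_{j+1}(t)$ is a single anchor $a(t)$, and this anchor lies in $Z_j(t)$. A random subset of density about $1/|Z_{j+1}(t)|$ does so with probability $\Omega(N^{-\eta})$. Trying all $j$ and all dyadic densities, we obtain $\tilde O(N^\eta)$ pairs that together isolate every such $t$. A query tries all of them.

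Fix one pair and let $\ell'=\Lambda^j\ell$. The *leg* of an isolated $t$ is the shortest path in $R$ from $a(t)$ to $t$. The legs that start at $a$ form a tree $T_a$. By Observation 2.1 and isolation, the drawings of these trees are disjoint.

Build a finder for $(R',Z\cap R',\ell')$ in each subcell $R'$. It succeeds whenever the leg of $t$ lies in the interior of $R'$. For the other targets, apply Lemma 3.7 to the trees $T_a$.

It remains to compute $\chi(Q,t)$ for a root path $Q$ of a tree $T_a$ with $a\ne a(t)$. Such a path is a prefix of the leg of another isolated target. For all vertices $w$ of $Q$ and $v$ of the leg of $t$, isolation of the two targets gives
$$d_R(w,t)>(c+1)\ell'\qquad\text{and}\qquad d_R(v,w)>(c+1)\ell'.\tag{3}$$
Both inequalities remain true for subpaths of $Q$ and for distances in smaller cells.

*Splitting the path.* We evaluate $\chi$ for a subpath that lies in a cell $R_1\subseteq R$, starting with $R_1=R$. If $t\notin R_1$, the value is $0$ by convexity. If $R_1$ has level $3$, we store the subpath explicitly.

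Otherwise, call the gates on the boundaries of its subcells the *gates of $R_1$*. Split the subpath at the first and the last of these gates, $g$ and $g'$. Each of the two outer parts lies in a single subcell and is handled recursively. So is a subpath with no such gate. The entire splitting of a root path takes $\tilde O(1)$ words. The middle part $Q'$ is the shortest path from $g$ to $g'$ in $R_1$.

*The middle part.* Let $R_2$ be the subcell of $R_1$ that contains $t$. The shared tables contain a finder in $R_2$, with parameter $\ell'$, for the set
$$\{v: v\text{ is a gate on }\partial R_2\text{ and }d_{R_1}(v,g')>(c+1)\ell'\}.$$
The leg of $t$ meets $\partial R_2$. By (3), its last vertex on $\partial R_2$ belongs to this set. The finder thus yields a member $v$ with a path $e$ to $t$ inside $R_2$ of length at most $c\ell'$.

The path $e$ is disjoint from $Q'$. Otherwise, Observation 2.1 would bound $d_{R_1}(v,g')$ or $d_{R_1}(g,t)$ by $(c+1)\ell'$. This contradicts the choice of $v$ or (3).

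Connect a fixed corner of $R_1$ to $v$ by a curve $\Gamma_v$, as follows. Points on $\partial R_1$ are reached clockwise along the boundary. To reach a point on a cut, first go to a fixed endpoint of that cut and then follow the cut. These curves form a tree, and each has $O(\log\Phi)$ segments.

Shorten $Q'$ infinitesimally at both ends to avoid degeneracies. Then $\chi(Q',t)$ is the parity of the number of crossings of $\Gamma_v\cup e$ with $Q'$ and its chord. The path $e$ does not cross $Q'$. For crossings with the chord, we may replace $e$ by the segment $vt$, since both lie in $R_2$ and neither $g$ nor $g'$ is in its interior. So the crossings with the chord can be counted directly.

The crossings of $\Gamma_v$ with $Q'$ are the gates, other than $g$ and $g'$, that are ancestors both of $v$ in the tree of curves and of $g'$ in the shortest path tree of $g$. With depth-first numberings of the two trees, counting them is a planar rectangle stabbing count. For fixed $g$, range trees [8] support this in polylogarithmic time, with space near-linear in the number of gates of $R_1$.

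*Analysis.* A cell $R_1$ of level $i'$ has $b=\tilde O(N^{1/3}\sqrt{\rho_{i'+1}})$ gates. Its shared finders and counting structures take $\tilde O(b^2N^{O(\eta)})$ space. There are $\tilde O(N^{i'/3})$ such cells, so each level needs $\tilde O(N^{4/3+O(\eta)})$ space. Only $O(1)$ pairs $(c,\ell')$ occur.

Each of the three levels multiplies the size per anchor and the query time by $\tilde O(N^{O(\eta)})$. For a pair that does not isolate $t$, the procedure may list useless anchors, but the time bound is the same. ∎

*Proof of Proposition 3.4.* For each set from Lemma 3.6, build a finder at the root with $\ell=1$. A query runs the finders of the sets assigned to $s$. If the acceptance condition holds, some listed hub $y$ has $d(y,t)\le c_0$.

To check a listed hub, we store for each hub $y$ and each cell $R$ of level $1$ a finder, with parameter $c_0$, for the anchors $a$ of $R$ with $d(y,a)\le c_0$. These sets have total size $\tilde O(kN^{2/3}+k^2)$. We accept if the finder for the cell of $t$ yields an anchor with $d_R(a,t)\le c_0c_1$.

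This happens when $d(y,t)\le c_0$, by considering the last anchor of $R$ on the path. Whenever it happens, $y\in Y_s$ and $d(y,t)\le c_0+c_0c_1$. The proposition follows with $K=2K_0+1+c_0+c_0c_1$. ∎

## 4 A Conditional Lower Bound

In *set disjointness*, we preprocess $m$ sets so that we can decide quickly whether two given ones intersect.

**Theorem 4.1.** *For every $0<\xi<1/4$ there is an $\alpha>0$ with the following property. Suppose that transmission graphs on $n$ integer points with polynomially bounded coordinates and radii in $\{1,4\}$ have an oracle with a fixed stretch below $3/2$, space $O(n^{5/4-\xi})$, and nondecreasing query time $Q(n)$. Then set disjointness for $m$ subsets of a universe of size $m^\alpha$ can be solved with $O(m^{2-\alpha})$ space and $Q(m^2)+O(1)$ query time.*

For constant $Q$, this conclusion contradicts the set disjointness conjecture of Pătraşcu and Roditty [14], as stated in [11, Formulation 1]. That conjecture requires $\tilde\Omega(m^2)$ space already for a polylogarithmic universe.

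To cover $Q(n)=n^{o(1)}$, we assume that the conclusion is also impossible with query time $m^{o(1)}$. We need no exact trade-off curve. This matters because the conjectured curve for the related reporting problem was recently refuted [18].

### 4.1 From Wiring Diagrams to Transmission Graphs

A *wiring diagram* is a set of directed unit edges of the integer grid. A grid point is either a *junction*, where any incoming edge may be followed by any outgoing edge, or a *crossing* of an upper and a lower straight wire. A *route* follows the wires, and at a crossing it may drop from the upper wire to the lower one.

**Lemma 4.2.** *A wiring diagram in an $x\times x$ box can be realized by $O(x^2)$ integer sites with radii $1$ and $4$. A route of length $\ell$ between junctions gives a path of length $20\ell$. Every path between junctions follows a route, and it spends at least $20(\Delta-1)$ on traversing a crossing-free wire of length $\Delta$.*

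*Proof.* Scale by $20$, and number the integer points of each edge $0,\dots,20$ in its direction. Put a site of radius $1$ at each of them. Then delete site $10$ and give site $9$ radius $4$. The gap can now be passed in the forward direction only.

At a crossing, also delete the two sites of the upper wire that are adjacent to the center, and give site $18$ of its incoming edge radius $4$. This site reaches both the continuation of the upper wire and the lower wire. The lower wire does not reach the upper one. The sites around different grid points are connected only across the gaps, and away from crossings all edges run along wires. ∎

### 4.2 Evaluating Parabolas

In this section, $u$ is the size of the universe, and $B\ge3u^2$ is an odd perfect square. Let $\mathcal Z$ be the set of the $B^3$ polynomials of degree at most two with coefficients in $\{0,\dots,B-1\}$. For $z\in\mathcal Z$ and $j\in[u]=\{1,\dots,u\}$, we have $0\le z(j)<3u^2B$.

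**Lemma 4.3.** *We can place a point for each $z\in\mathcal Z$ and draw $u$ rays from it to the right, where all $j$-th rays have the same slope and the slopes are ordered by $j$. The drawing is otherwise in general position. Upper and lower rays can be chosen so that any route from $z$ that ends on the $j$-th ray of $z'$ has $z'(j)\le z(j)$. Equality holds only if the route just follows the $j$-th ray of $z$.*

*Proof.* Work in the three-dimensional space of real polynomials of degree at most two. Choose $w$ close to the constant $-1$, so that $w(i)<0$ for all $i\in[u]$. Choose $v_j$ close to $-(X-j)^2$, with $v_j(j)=0$ and $v_j(i)<0$ for $i\in[u]\setminus\{j\}$. Project the rays $z+\mathbb R_{\ge0}v_j$ along $w$.

The projected directions are close to $(-1,2j)$, so after a reflection they all point to the right, in order. Each can be varied in an open set. Generic choices of $w$ and then of the $v_j$ give general position.

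At a crossing, the two preimages differ by a multiple of $w$. Choose the upper ray so that dropping adds a nonnegative multiple. Along any route, the value at $j$ then never increases. It strictly decreases on every ray that is not a $j$-th ray. Since the $j$-th rays do not cross each other, the lemma follows. ∎

This drawing has far more crossings than sources. We get an almost linear size by using it digit by digit. Fix a constant $L$, and put $W_\ell=(3u^2B)^\ell$ and $W=W_L$. For $z=(z_1,\dots,z_L)\in\mathcal Z^L$, define
$$y_j(z)=\sum_{\ell=1}^LW_{\ell-1}\,z_\ell(j)\ <\ W.$$
Below, the exponents in $B^{O(1)}$ do not depend on $L$.

**Lemma 4.4.** *Given sets $A_z\subseteq[u]$ for $z\in\mathcal Z^L$, there is a wiring diagram with a source for each $z$ and with terminals $(j,y)$, for $j\in[u]$ and $0\le y<W$, such that:*

1. *if $j\in A_z$, then $z$ reaches $(j,y_j(z))$ by a route of length $B^{O(1)}W^2$;*
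2. *if $z$ reaches $(j,y)$, then $y\le y_j(z)$, with equality only if $j\in A_z$.*

*The diagram has height $B^{O(1)}W$ and width $B^{O(1)}W^2$. The terminals lie on its right side, ordered by $j$, and in any prescribed order for equal $j$.*

*Proof.* We use induction on the number $\ell$ of digits. With no digits, connect the single source to $(j,0)$ for each $j$ in its set.

For the step, take the drawing of Lemma 4.3. Replace each point $z_\ell$ by the diagram for the sources with this last digit. Replace its $j$-th ray by $W_{\ell-1}$ parallel wires, one from each terminal $(j,y')$. Give that wire the label $(j,W_{\ell-1}z_\ell(j)+y')$. The bundles cross as the rays do.

To the right of all crossings, the wires are grouped by $j$. Sort each group into the prescribed order, with the wire of larger label upper at every crossing. Then merge wires of equal label into the new terminals. A route cannot increase its label during the sorting.

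The route required in (1) follows its own wire. For (2), consider the $j$-th bundle on which a route from $z$ enters the sorting stage. If it belongs to a digit with a smaller value at $j$, its labels are below $W_{\ell-1}z_\ell(j)\le y_j(z)$. Otherwise, by Lemma 4.3, the route has stayed on one wire since leaving the smaller diagram, and the induction hypothesis applies.

For the layout, sweep the drawing from left to right. At any time there are at most $t=uB^3W_{\ell-1}$ wires. There are $B^{O(1)}$ events: inserting a smaller diagram, exchanging two bundles, and the final sorting. Each needs $O(t)$ grid columns, in addition to the inserted diagram. This gives a strip whose height exceeds that of a smaller diagram by $O(t)$.

Fold the strip back and forth into $B$ rows, each with $B^2$ smaller diagrams. A turn needs $O(t)$ columns, and the strip ends on the right because $B$ is odd. The height $a_\ell$ and the width $b_\ell$ satisfy
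$$a_\ell\le Ba_{\ell-1}+B^{O(1)}W_{\ell-1},\qquad b_\ell\le B^2b_{\ell-1}+B^{O(1)}W_{\ell-1}.$$
Each new wire has length $B^{O(1)}(a_\ell+b_\ell)$. Since $B^L\le W$, the bounds follow. ∎

### 4.3 The Reduction

*Proof of Theorem 4.1.* Let $H=B^L$. After padding by a constant factor, we may assume $m=H^{5/2}$. Divide the sets into $H^{3/2}$ groups of $H$ sets each. Identify the $H^3$ ordered pairs of groups with the elements of $\mathcal Z^L$. For such a pair $z$ and $i\in[H]$, let $A_{i,z}$ and $A'_{i,z}$ be the $i$-th sets of its first and second group. Every query then asks whether some $A_{i,z}$ meets some $A'_{i',z}$.

**Sources and Targets.** For each $i$, build a *source module* from the sets $A_{i,z}$ by Lemma 4.4.

Let $\bar z$ arise from $z$ by replacing every coefficient $a$ by $B-1-a$. Then $y_j(\bar z)=e_j-y_j(z)$ for a number $e_j<W$ that does not depend on $z$. For each $i'$, apply Lemma 4.4 with the set $A'_{i',z}$ placed at $\bar z$. Reverse all wires and exchange upper and lower, which reverses all routes. Rename the terminal $(j,y)$ to $(j,e_j-y)$, and call the former source $\bar z$ the *target* $z$.

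In this *target module*, $(j,y)$ reaches $z$ only if $y\ge y_j(z)$. For $y=y_j(z)$, it does so exactly if $j\in A'_{i',z}$. Consequently:

> **(∗∗)** There is a label $(j,y)$ that is reached from $z$ in source module $i$ and that reaches $z$ in target module $i'$ if and only if $A_{i,z}\cap A'_{i',z}\ne\emptyset$.

We keep only the labels with $0\le y\le e_j$, and we give them the same order in all modules.

**Connecting the Modules.** Choose $x=B^{O(1)}W$ to be at least $H$, the number of labels, and the short side of a module. We also let $x^2$ bound the long side and the route lengths of Lemma 4.4. Let $E=Cx$ for a large constant $C$.

Place the modules in a row with their terminals on top, leaving a gap of width $E$ to the right of each. The source modules come first. Number the labels $1,2,\dots$ from right to left. For label $\tau$, run a horizontal *bus* from left to right at height $\tau E$ above the modules.

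Join terminal $\tau$ of each module to bus $\tau$ by a wire that crosses buses $1,\dots,\tau-1$ vertically. In the band just below bus $\tau$, it is the rightmost remaining wire of its module. It can therefore wind through the free $E\times E$ square above the gap. This winding part is a *delay*. All delays have the same length $\Delta=\Theta(E^2)$.

The wires of source modules lead to the buses and pass under the other buses. The wires of target modules lead away from the buses and pass over the other buses.

Every route from a source to a target traverses a delay to reach a bus, and another delay to leave the buses. Any drop at a crossing with a bus forces a third delay. So a route with only two delays leaves its source module and enters its target module at the same label. By (∗∗), disjoint sets give a distance of at least $60(\Delta-1)$ in the graph of Lemma 4.2.

Intersecting sets give a route of length $2\Delta+O(Cx^2)$, and thus a distance of at most $40\Delta(1+O(1/C))$. For large $C$, any fixed stretch below $3/2$ distinguishes the two cases.

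**Analysis.** The diagram fits in a box of side $O(x^2)$. The number of sites is therefore
$$n=O(x^4)=B^{O(1)}(3u^2)^{4L}H^4.$$
Let $u=\lceil m^\alpha\rceil$. First choose $L$ large, and then $\alpha\le\xi/2$ small, so that $3u^2\le B$ and $n\le H^{4+\xi}\le m^2$ for large $m$. The oracle then takes space
$$O\big(H^{(4+\xi)(5/4-\xi)}\big)=O(H^{5-2\xi})=O(m^{2-\alpha}).$$
A table of size $O(H^4)$ gives the two sites for a query, and one call to the oracle answers it. ∎

## 5 Conclusion

For polynomial spread and fixed $\varepsilon<1/2$, approximate distances in transmission graphs can be found in time $n^\eta$ with $n^{4/3+\eta}$ space, for every $\eta>0$. Under the set disjointness assumption, subpolynomial query time requires $n^{5/4-o(1)}$ space. One-way crossings thus separate transmission graphs from planar digraphs by a polynomial factor.

The exact exponent remains open. We suspect that it is $5/4$, since Lemma 3.6 uses the crossing structure only between sources and gates, and ignores it between gates and hubs. It would also be useful to remove the dependence on the spread and to find a fast preprocessing algorithm.
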